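\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\OO}{{\cal O}}
\newcommand{\E}{{\cal E}}
\newcommand{\M}{{\cal M}}
\newcommand{\K}{{\cal K}}
\newcommand{\pa}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Jebsen--Birkhoff theorem with non-constant Ricci scalar in $f(R)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the Jebsen--Birkhoff theorem of metric $f(R)$ gravity to vacuum exteriors whose Ricci scalar is not assumed to be constant or time independent. Let $f(0)=0$ and $f'(0)\neq0$, and let the scalaron have mass $m>0$. We show that a spherically symmetric, asymptotically flat exterior whose Ricci scalar decays at exponential rate at least $m$, uniformly in time, is static near infinity and is fixed there by its mass and one scalar charge. The rate $m$ cannot be lowered. If the rate exceeds $m$, the exterior is Ricci flat near infinity, and for this no symmetry is needed. We also treat the theories with no positive scalaron mass, and find that Schwarzschild is the only spherical exterior with the standard fall-off, uniform in time, if and only if $f'(0)\neq0$ and $f''(0)/f'(0)\le0$. No horizon is required and nothing is assumed about the source.
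\end{abstract}

\maketitle

\section{Introduction}

For more than a century the theorem of Jebsen and Birkhoff \cite{JB} has allowed us to describe the field outside a spherical body without knowing what the body is doing. In General Relativity the source may pulsate or collapse, and its exterior is still the static Schwarzschild geometry. This property is lost in $f(R)$ gravity, which is widely used to model inflation and Dark Energy \cite{review,star80,star07,HS}. These theories contain an additional scalar field, the scalaron, and they admit time dependent spherical vacuum solutions \cite{Clifton}. It is therefore important to know which extra hypothesis restores the theorem, and how weak this hypothesis can be.

Nzioki, Carloni, Goswami and Dunsby \cite{NCGD} showed that if $f$ is of class $C^3$, with $f(0)=0$ and $f'(0)\ne0$, then a static spherical vacuum with $R\equiv0$ is Schwarzschild. Staticity was removed in \cite{NGD}, where an approximate version was also derived by linearization. The exact theorem still assumes $R\equiv0$, and it is used in this form in current work \cite{Mongwane}. Related results obtain staticity by assuming that $R$, or the equivalent scalar field, does not depend on time \cite{CST,Faraoni}. In all these exact statements the dynamics of the scalaron is switched off by hypothesis.

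A second group of results derives $R\equiv0$ from the presence of a horizon. These no-hair theorems \cite{Whitt,MW,SF,CJS} assume stationarity and do not apply outside a star. In the absence of a horizon, Zhdanov, Stashko and Shtanov \cite{ZSS} proved that the static, spherical, asymptotically flat solutions of the quadratic model are labelled by the mass and by the amplitude of a Yukawa tail. Here too staticity is assumed.

In this paper we replace the assumptions of constant curvature and of staticity by a condition on the decay of $R$ at large distance. We have three aims. The first is to find a decay which forces $R\equiv0$ near infinity with no symmetry at all (Theorem 1). The second, which is our main result, is to find the exact exponential rate at which a spherical exterior is forced to be static, even though $R$ need not vanish (Theorem 2). The third is to determine all the functions $f$ for which asymptotic flatness alone singles out Schwarzschild (Theorem 3). This settles, for the exteriors considered here, the question raised in \cite{NCGD} of how Birkhoff's theorem is related to the stability conditions $f'>0$, $f''>0$.

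Two methods are used. Without symmetry we combine a radial multiplier of Morawetz type \cite{Morawetz} with a family of increasingly steep weights, an idea which comes from the theory of Schr\"odinger operators \cite{Kato,FH}. Weighted estimates near infinity for wave equations have been developed in \cite{ASS,AShao,MST}, and were applied to time periodic solutions of General Relativity in \cite{ASchlue}. What we need here is a version which locates the threshold at the scalaron mass, and we prove it in full. In spherical symmetry we treat the radius as the evolution variable. The exchange of time and radius was used by Dafermos \cite{Dafermos} for time periodic black holes; we apply it with data at infinity.

We use units with $8\pi G=1$ and unit speed of light, the signature $-,+,+,+$, and the curvature conventions of \cite{NCGD}. Masses of sources are expressed as lengths, so that the Schwarzschild radius is $2M$. Latin indices $a,b$ run from 0 to 3. Subscripts $t,r,x$ denote partial derivatives, and $|\cdot|$ is the Euclidean norm of the coordinate components unless stated otherwise. The metric and the function $f$ are smooth.

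\section{Field equations of $f(R)$ gravity}

In vacuum, the action $\frac12\int d^4x\sqrt{-g}\,f(R)$ leads to
\be
f'R_{ab}-\tfrac12fg_{ab}=\nab_a\nab_bf'-g_{ab}\Box f'\;. \label{field}
\ee
Unless stated otherwise we take $f(0)=0$ and $f'(0)\neq0$, and we divide $f$ by a constant so that $f'(0)=1$. On any open set where $R=0$, equation (\ref{field}) gives $R_{ab}=0$. The trace of (\ref{field}) is
\be
3\Box f'=2f-Rf'=R+O(R^3)\;. \label{trace}
\ee
When $f''(0)\neq0$ we define
\be
m^2=\frac{f'(0)}{3f''(0)}\;,\qquad \chi=f'(R)-1\;.
\ee
The constant $m^2$ can have either sign; when it is positive we take $m>0$. For small $R$ the map $R\mapsto\chi$ is invertible, and (\ref{trace}) becomes
\be
\Box\chi=(m^2+V)\chi\;,\qquad V=O(R)\;. \label{KG}
\ee

In the same range of $R$, equation (\ref{field}) is equivalent to the Einstein equations for the metric $\tilde g=f'g$ with a minimally coupled scalar field \cite{Whitt,Maeda}:
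\be
\tilde G_{ab}=\pa_a\phi\,\pa_b\phi-\tilde g_{ab}\left[\tfrac12\tilde g^{cd}\pa_c\phi\,\pa_d\phi+U\right],\qquad \tilde\Box\phi=U'(\phi)\;, \label{EF}
\ee
where
\be
\phi=\sqrt{\tfrac32}\,\ln f'\;,\qquad U=\frac{Rf'-f}{2f'^2}=\tfrac12m^2\phi^2+O(\phi^3)\;,\qquad R=\sqrt6\,m^2\phi+O(\phi^2)\;. \label{Rphi}
\ee

\section{Time dependent exteriors}

\subsection{Asymptotic flatness and the decay rate}

Let $(t,{\bf x})$ be Cartesian coordinates, $r=|{\bf x}|$, and let $\eta$ be the Minkowski metric. By an {\it exterior} we mean a Lorentzian metric on the region $t\in\mathbb R$, $r\geq r_0$, such that its components and each of their partial derivatives are bounded, and
\be
\eps_\infty\equiv\limsup_{r\to\infty}\ \sup_{t,\,{\rm angles}}\left(|g-\eta|+r|\pa g|\right)<\tfrac1{10}\;.
\ee
The exterior is {\it asymptotically flat} if $\eps_\infty=0$. A small positive $\eps_\infty$ leaves room for terms $\pa g\sim1/r$, which is the size produced by weak gravitational radiation. All limits and order symbols as $r\to\infty$ are uniform in $t$ and in the angles. ``Near infinity'' means for all $t$ and all $r$ greater than some fixed radius.

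We shall use the following consequence of the Gagliardo--Nirenberg inequality \cite{Nirenberg}. If a function $F$ and all its derivatives are bounded, then for every $j$ and every $0<\vartheta<1$,
\be
\sup_{\cal B}|\pa^jF|\leq C_{j,\vartheta}\Big(\sup_{\cal B}|F|\Big)^{\vartheta} \label{interp}
\ee
on each coordinate ball ${\cal B}$ of unit radius. Applying this to $\pa g$, we see that in any exterior $R$ and all its derivatives tend to zero as $r\to\infty$.

We define the {\it decay rate} of an exterior by
\be
\kappa=\sup\left\{k\geq0:\ R=O(e^{-kr})\right\}\;.
\ee
It is convenient to write $F=\OO(k)$ when $F$ and each of its derivatives is $O(e^{-k'r})$ for every $k'<k$. For $k>0$ this class is preserved by multiplication by powers of $r$ and by integration from $r=\infty$, and $\OO(k)\OO(k)=\OO(2k)$. By (\ref{interp}), the conditions $\kappa\geq k$ and $R=\OO(k)$ are equivalent.

\subsection{A weighted radial current}\label{current}

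Consider a vacuum exterior with $f''(0)\ne0$ and $rR\to0$, and put $\mu=|m^2|^{1/2}$. Fix constants $0<c_0\le\gamma\leq\frac12$, and let $\lambda(r)$ be a smooth positive function with
\be
-2\lambda\leq r\lambda_r\leq0\;,\qquad \gamma(\lambda^2-m^2)+r\lambda\lambda_r\geq c_0(\lambda^2+\mu^2)\;. \label{weight}
\ee
Let $\eps_\infty<\eps\le\frac1{10}$. Choose $r_1\geq1/\mu$ so large that (\ref{KG}) holds and $|g-\eta|+r|\pa g|\leq\eps$ for $r\geq r_1$. In this subsection $C$, and the constants in the order symbols, are absolute. In particular they do not depend on $\lambda$.

Put $n_a=\nab_ar$, and denote $n^a\nab_a$ by a hat. Let $N_{ab}$ be the flat projector onto the spheres of constant $t$ and $r$, and $\delta$ the flat gradient along them. Then
\be
n^an_a=1+O(\eps)\;,\qquad \pa(n^an_a)=O(\eps/r)\;,\qquad r\nab_an_b=N_{ab}+O(\eps)\;. \label{geom}
\ee
We introduce the weighted field $w$ and the associated quantities
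\begin{gather}
w=\chi\exp\int_{r_1}^r\lambda\,dr\;,\qquad q=\lambda^2n^an_a-m^2\;,\\
L=\nab^aw\nab_aw-qw^2\;,\qquad \E=|\pa w|^2+(\lambda^2+\mu^2)w^2\;,
\end{gather}
where $|\pa w|^2=w_t^2+w_r^2+|\delta w|^2$. Equation (\ref{KG}) takes the form
\be
\Box w+qw=2\lambda\hat w+bw\;,\qquad b=\lambda_rn^an_a+\lambda\nab^an_a+V\;, \label{weq}
\ee
and $|b|\leq C\lambda/r+|V|$.

No decay in time has been assumed, so we need a factor that makes time integrals converge. We take
\be
\zeta=\frac{r^2}{r^2+\eps^2t^2}\;,\qquad y=r^{2\gamma}\zeta\;,\qquad h=\frac{2-\zeta}{r}\;.
\ee
Since $ry_r/y=2\gamma+2(1-\zeta)$, these functions satisfy
\be
2\gamma\leq\frac{ry_r}{y}\leq3\;,\qquad |y_t|\leq\frac{\eps y}{r}\;,\qquad h-\frac{y_r}{2y}-\frac1r=-\frac\gamma r\;,\qquad |\pa(yh)|\leq\frac{Cy}{r^2}\;. \label{yh}
\ee
The current we use is
\be
J_a=y\left[(\hat w+hw)\nab_aw-\tfrac12n_aL\right].
\ee
Its divergence, computed in the Appendix, is
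\begin{align}
\nab^aJ_a={}&y(\Box w+qw)(\hat w+hw)+\hat w\nab^ay\nab_aw+y\nab_an_b\nab^aw\nab^bw\nonumber\\
&+\left(yh-\tfrac12\hat y-\tfrac12y\nab^an_a\right)L+\tfrac12y\hat qw^2+w\nab^a(yh)\nab_aw\;. \label{div}
\end{align}

By (\ref{geom}) and (\ref{yh}), the four middle terms add up, with an error $O(\eps y\E/r)$, to
\be
y_rw_r^2+\frac yr\Big\{|\delta w|^2+\gamma\left[w_t^2-w_r^2-|\delta w|^2+(\lambda^2-m^2)w^2\right]+r\lambda\lambda_rw^2\Big\}\;.
\ee
This is at least $c_0y\E/r$, because $ry_r\geq2\gamma y$, $1-\gamma\geq\gamma$ and (\ref{weight}) holds. In the first term of (\ref{div}) we insert (\ref{weq}) and use $2\lambda\hat w^2$ to absorb the products of size $\lambda|w||\hat w|/r$. This gives
\be
(2\lambda\hat w+bw)(\hat w+hw)\geq-\frac{C\lambda w^2}{r^2}-C|V||w|\left(|\pa w|+\frac{|w|}{r}\right).
\ee
The last term of (\ref{div}) is bounded by $Cy|w||\pa w|/r^2$. Each of $\lambda w^2$, $|w||\pa w|$ and $w^2/r$ is at most $\E/\mu$, so that
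\be
\nab^aJ_a\geq\frac{y\E}{r}\left[c_0-C\left(\eps+\frac1{\mu r}+\frac{r|V|}{\mu}\right)\right].
\ee
Suppose now that $\eps_\infty<\eps_0\equiv\min\{c_0/4C,1/10\}$, and take $\eps=\eps_0$. As $rV\to0$, we can enlarge $r_1$, independently of $\lambda$, to obtain
\be
\nab^aJ_a\geq\frac{c_0}{2}\frac{y\E}{r}\qquad(r\geq r_1)\;. \label{positive}
\ee

We integrate (\ref{positive}) over $r_1\leq r\leq r_3$, $|t|\leq T$, and use $|J|\leq Cy\E$. The fluxes through $t=\pm T$ tend to zero as $T\to\infty$, since $\E$ is bounded for $r\le r_3$ and $y\to0$. Moreover $\int y\,dt=\pi r^{1+2\gamma}/\eps$, so the flux through $r=r_3$ tends to zero as $r_3\to\infty$ provided that
\be
r^{3+2\gamma}\E\to0\qquad(r\to\infty)\;. \label{decay}
\ee
Only the flux through $r=r_1$ is left, and there $w=\chi$. Hence
\be
\int_{r\geq r_1}\frac{y\E}{r}\sqrt{-g}\,d^4x\leq C_1\left[1+\lambda(r_1)^2\right], \label{estimate}
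\ee
where $C_1$ depends on the solution but not on $\lambda$.

\section{General results without symmetry}

Suppose that we can find a family of weights $\lambda^{(s)}$ which obey (\ref{weight}) and (\ref{decay}) with the same $\gamma$ and $c_0$, and such that $\lambda^{(s)}(r)\to\infty$ for every $r$ as $s\to\infty$. Let $K$ be a compact set in $r\geq r_2$, where $r_2>r_1$, and put $\Lambda=\lambda^{(s)}(r_2)$. The first condition in (\ref{weight}) gives $\lambda^{(s)}(r_1)\leq(r_2/r_1)^2\Lambda$, and $\E\geq\mu^2\chi^2e^{2(r_2-r_1)\Lambda}$ on $K$. From (\ref{estimate}),
\be
\int_K\chi^2\,d^4x\leq C_K(1+\Lambda^2)e^{-2(r_2-r_1)\Lambda}\longrightarrow0\;.
\ee
Thus $\chi=0$ for $r>r_1$, and the metric is Ricci flat near infinity. We now construct such a family for each sign of $m^2$.

\subsection{Theories with $m^2>0$}

Assume that $R=O(e^{-kr})$ with $k>m$. Put $k_1=(k+m)/2$ and
\be
\gamma=\tfrac12\;,\qquad \lambda^{(s)}=k_1+(s/r)^{1/4}\;.
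\ee
Then $r\lambda_r=-(\lambda-k_1)/4$. Since $\lambda k_1\geq m^2$, we have
\be
\gamma(\lambda^2-m^2)+r\lambda\lambda_r\geq\frac{\lambda^2-m^2}{4}\geq\frac{k_1^2-m^2}{4(k_1^2+m^2)}\,(\lambda^2+m^2)\;.
\ee
This is (\ref{weight}), with $c_0$ depending only on $k/m$. For fixed $s$ we have $\int\lambda\,dr=k_1r+o(r)$, while $\chi=\OO(k)$. Hence (\ref{decay}) holds too.

\subsection{Theories with $m^2<0$}

Here a power law is enough. Assume that $R=O(r^{-p})$ with $p>3/2$, and put $\gamma=\min\{1/2,(2p-3)/4\}$. We define $\lambda=\lambda^{(s)}(r)$ as the positive solution of
\be
\lambda^{1/2}(\lambda^2+\mu^2)^{1/\gamma}=\frac sr\;.
\ee
It tends to infinity with $s$. Logarithmic differentiation gives
\be
-\frac{r\lambda_r}{\lambda}=\left[\frac12+\frac{2\lambda^2}{\gamma(\lambda^2+\mu^2)}\right]^{-1}.
\ee
Therefore $0\leq-r\lambda_r\leq2\lambda$ and $-r\lambda\lambda_r\leq\gamma(\lambda^2+\mu^2)/2$, so (\ref{weight}) holds with $c_0=\gamma/2$. For fixed $s$ we have $\lambda=O(r^{-2})$, and the exponential factor in $w$ is bounded. By (\ref{interp}), $\E=O(r^{-2p'})$ for every $p'<p$. Since $3+2\gamma<2p$, condition (\ref{decay}) follows.

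\subsection{Theories with $f''(0)=0$}\label{degenerate}

Equation (\ref{KG}) is not available in this case, and we argue directly from (\ref{trace}):
\be
3f''(R)\Box R+3f'''(R)\nab^aR\nab_aR=R+O(R^3)\;,\qquad f''(R)=O(R)\;.
\ee
In a region where $R$ and $\Box R$ are small enough and $g^{ab}$ is bounded, this implies $|R|\leq C|\pa R|^2$. Hence there is a constant $\nu>0$ such that $\big|\pa|R|^{1/2}\big|\geq2\nu$ wherever $R\neq0$. Let $R(X_0)\neq0$, and let the closed coordinate ball of radius $d$ about $X_0$ lie in the region. The function $|R|^{1/2}-\nu|X-X_0|$ has a positive maximum on the ball, and by the gradient bound this cannot be attained in the interior. It follows that
\be
\max_{|X-X_0|\leq d}|R|\geq\nu^2d^2\;. \label{growth}
\ee
With $d=1$ and $X_0$ far out, this contradicts $R\to0$. Thus $R=0$ near infinity.

In fact $R$ vanishes on the whole connected vacuum region which contains the exterior. Otherwise the interior of the set $R=0$ would have a boundary point $X_*$. There $R$ and its first two derivatives vanish, so (\ref{growth}) applies in a neighbourhood of $X_*$. Letting $X_0\to X_*$ through points where $R\neq0$, we obtain (\ref{growth}) about $X_*$ for all small $d$. This contradicts $R=o(|X-X_*|^2)$.

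Collecting the three cases, we have proved the following.

\medskip
\noindent{\bf Theorem 1.} {\it Let $f(0)=0$ and $f'(0)\neq0$. An asymptotically flat vacuum exterior, with no symmetry and with arbitrary time dependence, is Ricci flat near infinity in each of the following cases:

(a) $m^2>0$ and $R=O(e^{-kr})$ for some $k>m$;

(b) $m^2<0$ and $R=O(r^{-p})$ for some $p>3/2$;

(c) $f''(0)=0$.

\noindent Asymptotic flatness can be relaxed to $\eps_\infty<\eps_0$, where $\eps_0>0$ depends only on $k/m$ in case (a) and only on $p$ in case (b). Case (c) holds for every exterior.}
\medskip

We shall see that (a) fails for $k=m$. The exponent in (b) is optimal for the linearized equation on flat space. Indeed, for smooth $a(\omega)$ of compact support, the function
\be
\chi=\frac1r\int a(\omega)\cos\left(\omega t-\sqrt{\omega^2+\mu^2}\;r\right)d\omega
\ee
solves $\Box\chi=-\mu^2\chi$. The second $\omega$-derivative of the phase is of size $r$ for all $t$, so van der Corput's lemma gives $\chi=O(r^{-3/2})$.

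\section{Spherically symmetric exteriors in higher order gravity}

We now turn to the threshold $\kappa=m$, which Theorem 1 does not reach. A {\it spherical exterior} will mean an asymptotically flat exterior of the form
\be
ds^2=-A(t,r)\,dt^2+B(t,r)\,dr^2+r^2d\Omega^2\;. \label{metric}
\ee
In this section $m^2>0$, and $k$ is a number with $m/2<k\leq m$.

\subsection{Choice of coordinates}

Suppose that $R=\OO(k)$. The area radius of $\tilde g=f'g$ is $\tilde r=r\sqrt{f'}=r+\OO(k)$. The curves orthogonal to its level sets obey
\be
\frac{dt}{dr}=-\frac{B\,\tilde r_t}{A\,\tilde r_r}=\OO(k)\;.
\ee
We label each of them by the limit $\tilde t$ of $t$ along it, so that $\tilde t=t+\OO(k)$. In the coordinates $(\tilde t,\tilde r)$ the metric $\tilde g$ again has the form (\ref{metric}), with coefficients changed by $\OO(k)$. The same construction leads back from $\tilde g$ to $g$ when $\phi=\OO(k)$.

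We may therefore work with (\ref{EF}). Dropping the tildes, we write its metric as
\be
-N\sigma^2dt^2+\frac{dr^2}{N}+r^2d\Omega^2\;,\qquad N=1-\frac{2\M}{r}\;,
\ee
where $\sigma\to1$ at infinity. With $c=N\sigma$, the scalar equation reads
\be
-\left(\phi_t/c\right)_t+r^{-2}\left(r^2c\,\phi_r\right)_r=\sigma U'\;. \label{wave}
\ee
In terms of $P_\pm=\phi_r\pm\phi_t/c$, the equations fall into two groups.

\subsection*{Propagation equations}
\begin{align}
\phi_r&=\tfrac12(P_++P_-)\;,\label{p1}\\
\left(\pa_r\mp c^{-1}\pa_t\right)P_\pm&=\frac{U'}{N}-\frac{P_++P_-}{r}-\frac{2\M-r^3U}{r^2N}P_\pm\;,\label{p2}\\
\M_r&=\tfrac18r^2N(P_+^2+P_-^2)+\tfrac12r^2U\;,\label{p3}\\
\sigma_r&=\tfrac14r\sigma(P_+^2+P_-^2)\;.\label{p4}
\end{align}

\subsection*{Constraint equations}
\be
\phi_t=\tfrac12c(P_+-P_-)\;,\qquad \sigma\M_t=\tfrac18r^2c^2(P_+^2-P_-^2)\;. \label{con}
\ee
The remaining angular component of (\ref{EF}) follows from the Bianchi identity. In the Appendix we check that a solution of the propagation equations satisfies (\ref{con}) if it does so in the limit $r\to\infty$.

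On the Schwarzschild background $N_0=1-2M/r$, with the tortoise coordinate $dx=dr/N_0$, the linearization of (\ref{wave}) for $\psi=r\phi$ is
\be
\psi_{xx}-\psi_{tt}=W\psi\;,\qquad W=N_0\left(m^2+\frac{2M}{r^3}\right). \label{linear}
\ee
Since $x=r+O(\ln r)$, the class $\OO(k)$ is the same in $x$ and in $r$. We show next that this linear equation parametrizes the exact solutions.

\subsection{Integration from infinity}\label{infinity}

Fix $M$, and let $\psi_0=r\phi_0=\OO(k)$ solve (\ref{linear}) near infinity. Put
\be
Z=(m\phi,P_+,P_-,\M,\sigma)\;,\qquad Z_0=\left(m\phi_0,\ \pa_r\phi_0+\frac{\pa_t\phi_0}{N_0},\ \pa_r\phi_0-\frac{\pa_t\phi_0}{N_0},\ M,\ 1\right).
\ee
We look for a solution of (\ref{p1})--(\ref{p4}) of the form $Z=Z_0+D$. The equations for $D$ are
\be
\pa_rD_i+a_i(r,D)\,\pa_tD_i=H_i(t,r,D)\;,\qquad i=1,\dots,5, \label{Deq}
\ee
with speeds $a_i$ equal to $0$ or $\mp1/c$. As $\psi_0$ solves the linearized problem, $H(t,r,0)=\OO(2k)$.

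Choose $\ell$ with $m<\ell<2k$. In this subsection we use the norm $|D|=\max_i|D_i|$ and work in the region $r\geq r_1$, $|D|\leq e^{-\ell r}$. The symbol $o(1)$ refers to $r_1\to\infty$. In this region $\phi$ and $P_\pm$ are exponentially small. The only entries of $\pa H_i/\pa D_j$ which are not $o(1)$ are the two entries $m/2$ that come from (\ref{p1}), and the entry $U''/(mN)=m+o(1)$ in each of the equations (\ref{p2}). Consequently
\be
\max_i\sum_j\left|\frac{\pa H_i}{\pa D_j}\right|\leq m+o(1)\;. \label{lip}
\ee
The $D$-derivatives of $a_i$ are bounded. The higher $D$-derivatives of $H$ grow at most like powers of $r$, and those derivatives of $H$ which involve $t$ are exponentially small.

Fix an integer $j_0\geq2$. Consider the set of functions $D$ whose $t$-derivatives of order $0\le j\leq j_0$ are continuous and obey $|\pa_t^jD|\leq e^{-\ell r}$. For such a function, let $T_i(s)$ solve
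\be
\frac{dT_i}{ds}=a_i\big(s,D(T_i,s)\big)\;,\qquad T_i(r)=t\;,
\ee
and define
\be
D^*_i(t,r)=-\int_r^\infty H_i\big(T_i(s),s,D(T_i(s),s)\big)\,ds\;.
\ee
Then $(\pa_r+a_i(r,D)\pa_t)D_i^*=H_i(t,r,D)$. The $t$-derivatives of the speeds are $O(e^{-\ell s})$, so $\pa_tT_i=1+o(1)$ and $\pa_t^jT_i=o(1)$ for $2\leq j\leq j_0$. By the chain rule and (\ref{lip}), the integrand and its $t$-derivatives up to order $j_0$ are bounded by $(m+o(1))e^{-\ell s}$. Since $m<\ell$, the map $D\mapsto D^*$ preserves our set when $r_1$ is large.

For two members $D,E$ of the set we have, omitting the arguments $t$ and $r$,
\be
\big(\pa_r+a_i(D)\pa_t\big)(D_i^*-E_i^*)=H_i(D)-H_i(E)-\big[a_i(D)-a_i(E)\big]\pa_tE_i^*\;.
\ee
The right hand side is at most $(m+o(1))|D-E|$. Integration from infinity along the characteristics gives
\be
\sup e^{\ell r}|D^*-E^*|\leq\frac{m+o(1)}{\ell}\,\sup e^{\ell r}|D-E|\;. \label{contract}
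\ee
The iterates of $D=0$ therefore converge. By interpolation so do their $t$-derivatives of order less than $j_0$, and the limit solves (\ref{Deq}). The estimate (\ref{contract}) uses a derivative bound on only one of the two functions. It therefore also shows that there is no other $C^1$ solution with $|D|\leq e^{-\ell r}$.

By uniqueness, the solutions found for different $j_0$ and $\ell$ agree near infinity. The radius $r_1$ may grow with $j_0$, but this loses nothing. For $j\geq2$ the equations for $\pa_t^jD$ are linear in $\pa_t^jD$, so smoothness and uniform bounds propagate across the remaining finite interval of $r$. The $r$-derivatives are then read off from (\ref{Deq}), and $D=\OO(2k)$. Finally, the constraints hold at infinity, and hence everywhere. We have shown:

\medskip
{\it For each $M$ and each solution $\psi_0=\OO(k)$ of (\ref{linear}), there is near infinity exactly one solution of (\ref{p1})--(\ref{con}) with $Z=Z_0+\OO(2k)$. By uniqueness, it is invariant under every time translation which leaves $\psi_0$ invariant.}

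\subsection{Every exterior with $\kappa>m/2$ arises in this way}\label{converse}

Conversely, take a spherical vacuum exterior with $R=\OO(k)$. Then $\phi$ and $P_\pm$ are $\OO(k)$. Equations (\ref{p3})--(\ref{con}) show that $\M_r$, $\M_t$ and $\sigma_r$ are $\OO(2k)$. Hence $\M=M+\OO(2k)$ with a constant $M$, and $\sigma=1+\OO(2k)$. Equation (\ref{wave}) for $\psi=r\phi$ becomes
\be
\psi_{xx}-\psi_{tt}-W\psi=S\;,\qquad S=\OO(2k)\;. \label{source}
\ee
The operator
\be
(\K F)(t,x)=\frac12\int_x^\infty dx'\int_{|t'-t|\leq x'-x}F(t',x')\,dt'
\ee
satisfies $(\pa_x^2-\pa_t^2)\K F=F$. It has norm $\ell^{-2}$ with respect to $\sup e^{\ell x}|F|$. Since $W\to m^2<\ell^2$, the series
\be
\psi_1=\sum_{j\geq0}(\K W)^j\K S
\ee
converges for large $x$ and solves (\ref{source}). Time derivatives commute with $\K$ and $W$. The first $x$-derivative of $\K F$ is an integral of $F$ along two null rays, and higher ones follow from the equation. As $\ell\in(m,2k)$ is arbitrary, $\psi_1=\OO(2k)$.

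It follows that $\psi_0=\psi-\psi_1=\OO(k)$ solves (\ref{linear}), and that $Z=Z_0+\OO(2k)$. The given exterior is therefore the solution which Sec.~\ref{infinity} associates with $M$ and $\psi_0$.

\section{Results for the spherically symmetric system}

\subsection{Sufficient condition for staticity}

We keep $m^2>0$. The decay of $\psi_0$ in space restricts its frequencies in time. To see this, fix $x_0$, and let $\theta(\omega)$ be a smooth function with compact support in $\omega^2>m^2-k^2$. Let $Y(\omega,x)$ solve
\be
Y_{xx}=(W-\omega^2)Y\;, \label{ode}
\ee
with $Y=0$ and $Y_x=1$ at $x=x_0$. We show in the Appendix that $Y$, $Y_x$ and their first two $\omega$-derivatives are $O(e^{k_0x})$ on the support of $\theta$, for some $k_0<k$. The function
\be
\Xi(t,x)=\int\theta(\omega)Y(\omega,x)e^{i\omega t}d\omega
\ee
solves (\ref{linear}) and decreases rapidly in $t$. Two integrations by parts give $|\Xi|+|\Xi_x|\leq Ce^{k_0x}/(1+t^2)$. By (\ref{linear}), the integral
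\be
\int\left(\psi_0\,\pa_x\Xi-\Xi\,\pa_x\psi_0\right)dt
\ee
does not depend on $x$. It tends to zero as $x\to\infty$, because $\psi_0=\OO(k)$. Evaluating it at $x_0$, we find
\be
\int dt\,\psi_0(t,x_0)\int d\omega\,\theta(\omega)e^{i\omega t}=0\;.
\ee
Thus, at every radius, the Fourier transform in time of the bounded function $\psi_0$ is supported in
\be
\omega^2\leq m^2-k^2\;. \label{band}
\ee

If $\kappa\geq m$ we may take $k=m$. The support is then the single point $\omega=0$, so $\psi_0$ is a polynomial in $t$. Being bounded, it is independent of $t$. By Secs.~\ref{infinity} and \ref{converse}, the full nonlinear solution is static near infinity.

It remains to list the possibilities. For $0\leq\omega<m$ and $k=\sqrt{m^2-\omega^2}$, equation (\ref{ode}) reads
\be
Y_{rr}+O(r^{-2})Y_r=\left[k^2+\frac{2M(2k^2-m^2)}{r}+O(r^{-2})\right]Y\;,
\ee
with rational coefficients. By the standard theory of an irregular singular point of rank one \cite{Olver}, it has a solution
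\be
Y^{(\omega)}=r^{-M(2k^2-m^2)/k}\,e^{-kr}\left[1+O(1/r)\right], \label{tail}
\ee
and every solution independent of this one grows exponentially. A static $\psi_0=\OO(m)$ is therefore a constant multiple of $Y^{(0)}$, and by Sec.~\ref{infinity} every multiple occurs. Returning to the physical metric with (\ref{Rphi}), we obtain
\be
A=1-\frac{2M}{r}+\OO(m)\;,\qquad \frac1B=1-\frac{2M}{r}+\OO(m)\;,\qquad R=\left[Q+O(1/r)\right]\frac{e^{-mr}}{r^{1+mM}}\;, \label{family}
\ee
where $\psi_0=QY^{(0)}/(\sqrt6\,m^2)$. For $Q=0$, uniqueness gives the Schwarzschild solution.

\subsection{Non-static solutions below the threshold}

Let $m/2<k<m$ and $\omega=\sqrt{m^2-k^2}$. We apply Sec.~\ref{infinity} to $\psi_0=Y^{(\omega)}\cos\omega t$. The result is an exact spherical vacuum exterior which is periodic in time, with
\be
R=\sqrt6\,m^2\,r^{-1}Y^{(\omega)}(r)\cos\omega t+\OO(2k)\;.
\ee
Its decay rate is $\kappa=k$. The leading term is the familiar tail of an oscillating soliton star \cite{SS}.

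This metric is not static in any coordinates on any neighbourhood of infinity. Indeed, the average over rotations of a timelike Killing vector would be a rotationally invariant timelike Killing vector. It would preserve the area radius, and so be parallel to $\pa_t$. It would also preserve $R$, whereas $R_t\not\equiv0$.

We can now state our extension of the Jebsen--Birkhoff theorem.

\medskip
\noindent{\bf Theorem 2.} {\it Let $f(0)=0$, $f'(0)\neq0$ and $m^2>0$. Every spherical vacuum exterior with $\kappa\geq m$ is static near infinity. It has the form (\ref{family}) there, and is uniquely determined by the constants $M$ and $Q$. Every pair $(M,Q)$ occurs, and the solution is Schwarzschild exactly when $Q=0$, that is, when
\be
R=o\!\left(r^{-1-mM}e^{-mr}\right). \label{littleo}
\ee
The threshold is sharp: for every $M$ and every $k\in(m/2,m)$ there is a time periodic, non-static spherical vacuum exterior of mass $M$ with $\kappa=k$.}
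\medskip

The solutions with $M\geq0$ and $Q\neq0$ have $R=O(e^{-mr})$. They show that the inequality $k>m$ in Theorem 1(a) cannot be relaxed.

\subsection{From infinity to the surface of the source}\label{inward}

Let (\ref{metric}) be a vacuum solution with $A,B>0$ for all $t$ and all $r>r_s\ge0$. Suppose that $A=1/B=1-2M/r$ near infinity. We show that this remains true for all $r>r_s$. Wherever $R$ vanishes on an open set, the Einstein equations give
\be
\pa_r\left[r\left(1-1/B\right)\right]=0\;,\qquad \pa_r(AB)=0\;, \label{schw}
\ee
so it is enough to prove that $R=0$. For $f''(0)=0$ this was done in Sec.~\ref{degenerate}. Let $f''(0)\neq0$, with either sign.

Let $r_*\geq r_s$ be the least radius such that $R=0$ for $r>r_*$, and suppose that $r_*>r_s$. Then $r_*>2M$, since $A>0$. Choose $r_-$ with $\max\{r_s,2M\}<r_-<r_*$, and a number $v$ greater than $(1-2M/r)^{-1}$ on $[r_-,r_*]$. For any $t_0$, consider the trapezium
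\be
r_-\leq r\leq r_*\;,\qquad |t-t_0|\leq1+v(r-r_-)\;.
\ee
Let $\rho\geq r_-$ be the least number such that $R=0$ on its part $r\geq\rho$. By (\ref{schw}) the metric is Schwarzschild on this part, and $\chi$ has zero Cauchy data on the segment $r=\rho$.

Suppose that $\rho>r_-$. By continuity, $R$ is small and $\sqrt{B/A}<v$ in a thin layer of the trapezium below $r=\rho$. With $r$ as the evolution variable, this layer lies in the domain of dependence of the segment for the two dimensional wave equation (\ref{KG}). Hence $\chi=0$ in the layer, contrary to the choice of $\rho$. Thus $\rho=r_-$ for every $t_0$, which contradicts the choice of $r_*$.

In particular, condition (\ref{littleo}) makes the metric Schwarzschild throughout the vacuum region covered by (\ref{metric}), and not only at large distance.

\subsection{Necessary and sufficient condition for the classical theorem}

Finally we make no separate assumption on $R$. We impose only the usual fall-off for a well defined ADM mass, uniformly in time:
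\be
|g-\eta|+r|\pa g|=O(r^{-\tau})\quad\mbox{for some }\tau>\tfrac12\;. \label{ADM}
\ee
By (\ref{interp}), $R=O(r^{-p})$ for every $p<1+\tau$, and hence for some $p>3/2$. We keep $f(0)=0$ and now allow $f'(0)$ to vanish. There are three possibilities.

\paragraph{$f'(0)\neq0$ and $f''(0)/f'(0)\leq0$.} By Theorem 1(b,c), every vacuum exterior obeying (\ref{ADM}) is Ricci flat near infinity. If it is spherical, it is Schwarzschild there by the theorem of General Relativity, and everywhere by Sec.~\ref{inward}.

\paragraph{$f'(0)\neq0$ and $f''(0)/f'(0)>0$.} The solutions (\ref{family}) with $Q\neq0$ obey (\ref{ADM}) with $\tau=1$ and are not Schwarzschild.

\paragraph{$f'(0)=0$.} Every metric with $R=0$ solves (\ref{field}). As observed in \cite{NCGD}, this includes the Reissner--Nordstr\"om metric, which obeys (\ref{ADM}).

\medskip
\noindent{\bf Theorem 3.} {\it Let $f(0)=0$. The Schwarzschild metrics are the only spherical vacuum exteriors with the fall-off (\ref{ADM}), static or not, if and only if
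\be
f'(0)\neq0\qquad\mbox{and}\qquad f''(0)/f'(0)\leq0\;.
\ee}

\section{Examples: quadratic gravity and Dark Energy models}

\subsection{The model $R+\alpha R^2$}

For the inflationary model of \cite{star80}, with $\alpha>0$, we have $m^2=1/(6\alpha)$. Its static solutions, with the tail given in (\ref{family}), are those of \cite{ZSS}. It is proved there that for $M>0$ and $Q\neq0$ their continuation in vacuum ends at a naked singularity. Theorem 2 shows that staticity need not be assumed: these solutions exhaust the spherical exteriors with $\kappa\geq(6\alpha)^{-1/2}$. If a spherical source makes its exterior time dependent at arbitrarily large radii, then the range $1/\kappa$ of its scalar curvature must be strictly greater than $\sqrt{6\alpha}$.

For $\alpha<0$, Theorem 3 applies and only Schwarzschild remains. The same is true of $R+\alpha R^n$, for any $\alpha$ and any integer $n\geq3$.

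\subsection{Models with no cosmological constant in flat space}

The models of \cite{star07} and \cite{HS} can be written as
\be
f=R+\alpha R_c\left[\left(1+\frac{R^2}{R_c^2}\right)^{-n}-1\right],\qquad f=R-\alpha R_c\frac{(R/R_c)^n}{1+(R/R_c)^n}\;,
\ee
with $\alpha,R_c,n>0$. In the first, $f''(0)=-2n\alpha/R_c$. In the second we take $n$ to be an even integer, so that $f$ is smooth; then $f''(0)=-2\alpha/R_c$ for $n=2$, and $f''(0)=0$ for $n\geq4$. Since $f'(0)=1$, the classical theorem holds for both families in the sense of Theorem 3. This concerns their asymptotically flat solutions, and not those which approach the de Sitter vacuum used in cosmology.

\section{Conclusion}

We have shown that the hypothesis $R\equiv0$ in the Birkhoff theorem of \cite{NCGD,NGD} can be replaced by a condition at large distance. When the scalaron mass is positive, the outcome is governed by the decay rate $\kappa$. For $\kappa>m$ the exterior is Ricci flat near infinity, whether or not it has any symmetry. For $\kappa=m$ a spherical exterior is static near infinity and belongs to a two parameter family. Arbitrarily little below $m$, there are exact time dependent solutions.

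The link with the stability conditions suggested in \cite{NCGD} also becomes explicit. Among theories with $f(0)=0$ and $f'(0)>0$, asymptotic flatness singles out Schwarzschild precisely when the condition $f''(0)>0$ fails. When that condition holds, Theorem 2 takes the place of the classical statement.

The scope of these results should be kept in mind. The theorems of \cite{NCGD,NGD} are local, whereas ours concern exteriors which exist for all time and obey uniform bounds. The exponential decay conditions are not meant to describe a source that sends scalaron radiation to infinity. For $Q\neq0$ we have proved staticity near infinity only. The exponent $3/2$ in Theorem 1(b) has been shown to be optimal only for the linearized equation. The threshold $\kappa=m$ without spherical symmetry, and the case of de Sitter asymptotics, are not treated here.

\appendix
\section{Some useful identities}

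\paragraph*{The divergence of the current.} Since $\nab_a\nab_bw$ is symmetric, we have
\begin{align}
\nab^a\left(\hat w\nab_aw-\tfrac12n_aL\right)&=\hat w(\Box w+qw)+\nab_an_b\nab^aw\nab^bw-\tfrac12L\nab^an_a+\tfrac12\hat qw^2\;,\\
\nab^a(w\nab_aw)&=w(\Box w+qw)+L\;.
\end{align}
Multiplying these by $y$ and $yh$ respectively and using the Leibniz rule gives (\ref{div}).

\paragraph*{Propagation of the constraints.} Put $\Phi=(P_++P_-)/2$ and $\Pi=(P_+-P_-)/2$. Equations (\ref{p3}) and (\ref{p4}) give $c_r/c=(2\M-r^3U)/(r^2N)$. Hence (\ref{p2}) is equivalent to
\be
\Phi_t=(c\Pi)_r\;,\qquad \Pi_t=r^{-2}(r^2c\Phi)_r-\sigma U'\;.
\ee
With (\ref{p1}), the first of these gives $(\phi_t-c\Pi)_r=0$, which propagates the first constraint. Next we differentiate (\ref{p3}) in $t$, using $N_t=-2\M_t/r$, $\phi_t=c\Pi$ and (\ref{p4}). We find
\be
(\sigma\M_t)_r=\tfrac12r^2c\left(\Phi\Phi_t+\Pi\Pi_t+\sigma U'\Pi\right)=\tfrac12\left(r^2c^2\Phi\Pi\right)_r\;,
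\ee
which propagates the second.

\paragraph*{Growth of the solutions of (\ref{ode}).} Let $\beta(\omega)=\max\{m^2-\omega^2,0\}$. On the support of $\theta$ it has a maximum $\beta_0<k^2$. Choose $d>0$ and $k_0>0$ with $\beta_0+d<k_0^2<k^2$, and put
\be
\varrho^2=|m^2-\omega^2|+d\;,\qquad I=\varrho^2Y^2+Y_x^2\;.
\ee
Once $x$ is so large that $|W-m^2|\leq d$, any solution of (\ref{ode}) obeys
\be
|I_x|=2\left|(\varrho^2+W-\omega^2)YY_x\right|\leq\frac{2(\beta+d)}{\varrho}\,I\leq2\sqrt{\beta_0+d}\;I\;.
\ee
Hence the propagator of (\ref{ode}) from $x'$ to $x\geq x'$ is $O\big(e^{\sqrt{\beta_0+d}\,(x-x')}\big)$, uniformly on the support of $\theta$. By variation of constants, each $\omega$-derivative costs at most one further power of $x$. All the quantities required are therefore $O(e^{k_0x})$.

\end{document}
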